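\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathfrak A}
\newcommand{\bb}{\mathfrak b}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\V}{\mathcal V}
\newcommand{\E}{\mathcal E}
\newcommand{\sL}{\mathsf L}
\newcommand{\sG}{\mathsf G}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{The range of the spectral equivalence for Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ryckman characterized the spectral measures of the Jacobi matrices for which $\sum_{k>n}b_k$ and $\sum_{k>n}(a_k^2-1)$ lie in $\ell^2_1$, in $\ell^2_1\cap\ell^1$, or in $\ell^1_s$ with $s\ge1$. We find all $\ell^p$ spaces with a nondecreasing doubling weight for which this characterization is valid. For $\ell^p_s$ it holds exactly when $s\ge1$ and $s>p-1$, or $(p,s)=(2,1)$. In a general class of solid sequence spaces we also find the largest one for which it holds, given by $\sum_{k\ge n}|x_k|^2=o(1/n)$. For $\ell^1_s$ with $0\le s<1$, where it fails, we prove a substitute.
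\end{abstract}

\maketitle

\section{Introduction}

We first fix notation. A Jacobi matrix is a bounded operator on $\ell^2(\N)$ of the form
$$J=\begin{pmatrix} b_1&a_1&&\\ a_1&b_2&a_2&\\ &a_2&b_3&\ddots\\ &&\ddots&\ddots\end{pmatrix},\qquad a_n>0,\quad b_n\in\R .$$
Its spectral measure for the first basis vector is $\nu$, and $P_n$ are the monic orthogonal polynomials of $\nu$. Put
$$\lambda_n=-\sum_{k>n}b_k,\qquad \kappa_n=-\sum_{k>n}(a_k^2-1),\qquad n\in\N_0=\{0,1,\dots\}.$$
The statement $\lambda,\kappa\in X$ will include the conditional convergence of these series.

Let $X$ be a Banach space of complex sequences on $\N_0$ that contains the finitely supported ones. We call $X$ \emph{admissible} if
\begin{enumerate}
\item[(A1)] $x\in X$ and $|y|\le|x|$ imply $y\in X$ and $\|y\|\le\|x\|$;
\item[(A2)] there is a constant $C_X$ such that $x\mapsto x\circ\phi$ has norm at most $C_X$ on $X$ whenever $\phi:\N_0\to\N_0$ is at most two-to-one and $\phi(n)\ge\lfloor n/2\rfloor$.
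\end{enumerate}
A \emph{weight} is a positive nondecreasing sequence with $\omega_{2n}\le C_\omega\omega_n$. The spaces $\ell^p(\omega)$ with norm $\|\omega x\|_{\ell^p}$ are admissible for $1\le p\le\infty$, and so are their finite intersections. For $p<\infty$ and $s\ge0$, the weight $(n+1)^{s/p}$ gives the space $\ell^p_s$, defined by $\sum(n+1)^s|x_n|^p<\infty$. We write $p'$ for the conjugate exponent, and $A\lesssim B$ for $A\le CB$.

Let $\alg(X)$ be the set of real $f\in L^1(\partial\D)$ with $(\hat f(n))_{n\ge0}\in X$. We write $\nu\in\V(X)$ if $\nu$ is the sum of finitely many point masses outside $[-2,2]$ and a measure on $[-2,2]$ of the form
$$(2+x)^{l/2}(2-x)^{r/2}v_0(x)\,dx,\qquad l,r\in\{\pm1\},\quad \log v_0(2\cos\theta)\in\alg(X).$$
We say that $X$ has the \emph{Jacobi property} if, for every Jacobi matrix,
\begin{equation}\label{JP}
\lambda,\kappa\in X\quad\Longleftrightarrow\quad\nu\in\V(X).
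\end{equation}

Ryckman proved \eqref{JP} for $\ell^2_1\cap\ell^1$ and for $\ell^1_s$, $s\ge1$, in \cite{R1}, and for $\ell^2_1$ in \cite{R2}.\footnote{The scattering data of the $\ell^2_1$ class are described in \cite{GKY}. For Banach algebra results under the more restrictive assumption $\sum n(|a_n-1|+|b_n|)<\infty$, with or without an additional Beurling weight, see \cite{Ge,GN,GeI}.} Our main result decides \eqref{JP} for every exponent and every weight.

\begin{theorem}\label{main}
Let $1\le p\le\infty$ and let $\omega$ be a weight. The following are equivalent:
\begin{enumerate}
\item $\ell^p(\omega)$ has the Jacobi property;
\item $\omega_n\gtrsim n^{1/p}$, and either $p=2$ or $1/\omega\in\ell^{p'}$.
\end{enumerate}
In particular, $\ell^p_s$ has the Jacobi property if and only if
$$s\ge1\ \text{ and }\ s>p-1,\qquad\text{or}\qquad (p,s)=(2,1).$$
\end{theorem}

So $\ell^2_1$ is the only space on the scale-invariant line $s=p-1$ for which \eqref{JP} holds. Theorem \ref{main} comes from a criterion for all admissible spaces. Define
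$$(Tx)_n=\sum_{k\ge n}|x_k|^2,\qquad \bb=\{x:(Tx)_n=o(1/n)\},\qquad\|x\|_\bb^2=\sup_n\,(n+1)(Tx)_n .$$
Let $D_j=\{n:2^j\le n+1<2^{j+1}\}$ and $[x]_j=\|x\|_{\ell^2(D_j)}$. An admissible space is of \emph{Besov type} if membership in it depends only on the numbers $[x]_j$. Examples are $\ell^2(\omega)$ and $\bb$; the latter is described by $2^{j/2}[x]_j\to0$.

Throughout, $\mu$ denotes a conjugation-invariant probability measure on $\partial\D$ with infinite support, and $\alpha_n\in(-1,1)$ are its Verblunsky coefficients. We say that $X$ has the \emph{circle property} if, for every such $\mu$,
\begin{equation}\label{CP}
\alpha\in X\quad\Longleftrightarrow\quad d\mu=w\,\tfrac{d\theta}{2\pi}\ \text{ with }\log w\in\alg(X).
\end{equation}

\begin{theorem}\label{general}
An admissible space $X$ has the Jacobi property if and only if
$$\text{\rm(a) } X\subseteq\bb,\qquad \text{\rm(b) } TX\subseteq X,\qquad\text{\rm(c) } X\text{ has the circle property}.$$
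If $X$ is of Besov type, {\rm(a)} alone is necessary and sufficient. If $X\subseteq\ell^1$, {\rm(b)} alone is necessary and sufficient, and without it both implications in \eqref{JP} fail.
\end{theorem}

In particular, \emph{$\bb$ is the largest admissible space with the Jacobi property}. It is strictly larger than $\ell^2_1$, since it contains every sequence that is $o(1/n)$. Also, $Tx\in\ell^1_s$ means $x\in\ell^2_{s+1}$. Hence for every $s\ge0$ the largest admissible space inside $\ell^1_s$ with the Jacobi property is $\ell^1_s\cap\ell^2_{s+1}$. The cases $s=0$ and $s\ge1$ are the two cases of \cite{R1}.

A footnote in \cite{R1} observes that the tail estimate used there breaks down for $s<1$. In that range the class $\V(\ell^1_s)$ has a different description.

\begin{theorem}\label{substitute}
Let $X=\ell^1_s$ with $0\le s<1$, or $X=\ell^p_s$ with $0<p-1<s<1$. For a Jacobi matrix $J$ and $l,r\in\{\pm1\}$, the following are equivalent:
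\begin{enumerate}
\item the sequences
$$\frac{P_{n+1}(2)}{P_n(2)}-1-\frac{1+r}{2n},\qquad-\frac{P_{n+1}(-2)}{P_n(-2)}-1-\frac{1+l}{2n}$$
are defined for large $n$ and lie in $X$;
\item $\nu\in\V(X)$, with exponents $l$ and $r$.
\end{enumerate}
\end{theorem}

Here and below, a sequence defined only for large $n$ is extended by zero. The circle property of $\ell^1_s$ is Baxter's theorem \cite{Ba,Si}, and that of $\ell^2_1$ is the Golinskii--Ibragimov form of the strong Szeg\H{o} theorem \cite{GI,Si}. Our main ingredient extends both, and shows that they do not interpolate.\footnote{For Baxter's theorem with Beurling weights see \cite{Si,DO,GM}. Power decay of $T\alpha$ is studied in prediction theory; see \cite{Ib,Go}.}

\begin{theorem}\label{circle}
Let $X$ be admissible.
\begin{enumerate}
\item If $X\subseteq\ell^1$, then $X$ has the circle property.
\item If $X\subseteq\bb$ is of Besov type, then $X$ has the circle property.
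\item If $X=\ell^p(\omega)$ with $p\ne2$, $\omega$ unbounded and $1/\omega\notin\ell^{p'}$, then the forward implication in \eqref{CP} fails.
\end{enumerate}
In particular, $\ell^p_{p-1}$ has the circle property only for $p=1$ and $p=2$.
\end{theorem}

We do not decide condition (c) for admissible spaces outside these three classes.

In Section 2 we compare the condition $\lambda,\kappa\in X$ with the existence of slowly varying solutions at the energies $\pm2$; this is where (b) arises. Section 3 proves the first two parts of Theorem \ref{circle}. Section 4 proves the third, by steering the Pr\"ufer phase towards a Fourier multiplier of large norm on $\ell^p$. In Section 5 we use Christoffel transforms to remove eigenvalues and edge factors, which links the solutions at $\pm2$ to the circle. Section 6 contains the proofs of Theorems \ref{main}--\ref{substitute}.

\section{The Geronimus relations and edge solutions}

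We start with some consequences of admissibility. By (A1) and (A2), the maps
\begin{equation}\label{shifts}
x\mapsto(x_{n+k})_n\qquad\text{and}\qquad x\mapsto(x_{n-k}1_{n\ge2k})_n,\qquad k\ge0,
\end{equation}
have norm at most $C_X$. In particular $\sup|x_k|\lesssim\|x\|$. Since $\|\delta_k\|\le C_X\|\delta_{\lfloor k/2\rfloor}\|$, the norms of the unit vectors grow at most polynomially in $k$. The same is then true of the norm of the full forward shift by $k$. So $X$ contains all exponentially decaying sequences and is stable under convolution with $\gamma^{|n|}$ for $0<\gamma<1$. Also, $x\in X$ if and only if $(x_{2n})$ and $(x_{2n+1})$ lie in $X$.

Call an admissible space \emph{small} if it is contained in $\ell^1$ or in $\bb$. An element $x$ of a small space lies in $\ell^2$ and has $\sum_{n\in D_j}|x_n|\to0$. Hence, for every $\eps>0$,
\begin{equation}\label{slow}
\sum_{i=k}^n|x_i|\le C_{\eps,x}+\eps\log\frac{n+1}{k+1},\qquad 0\le k\le n,
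\end{equation}
and $x_n=o(1/n)$ if $x$ is monotone. We write $x=c+X$ if $x-c\in X$ for the constant $c$. For small $X$, sequences of this form can be added, multiplied and, when the constant in the denominator is nonzero, divided.

\begin{lemma}\label{mono}
If $\tau\ge0$ is nonincreasing and $\tau_k\le\eps/(k+1)$ for $k\ge n$, then $(T\tau)_n\le2\eps\tau_n$.
\end{lemma}

\begin{proof}
The sum is at most $\int_0^\infty\min(\tau_n,\eps/u)^2\,du=2\eps\tau_n$.
\end{proof}

For the rest of this section $X$ is small. The sequence $P(E)=(P_n(E))_n$ solves
\begin{equation}\label{rec}
y_{n+1}=(E-b_{n+1})y_n-a_n^2y_{n-1},\qquad n\ge1.
\end{equation}
A solution for large $n$ extends uniquely to a solution for all $n$. Call a real solution at $E=\pm2$ \emph{regular} if it is eventually nonzero and $y_{n+1}/y_n=\pm1+X$. Write $J\in\E(X)$ if there are regular solutions at both $2$ and $-2$. For $X=\ell^2_1$ such solutions were already used in \cite{R2}.

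In terms of $\rho_n^\pm=\pm y_{n+1}/y_n$, the recurrence at $\pm2$ reads
\begin{equation}\label{ric}
\rho^\pm_n+a_n^2/\rho^\pm_{n-1}=2\mp b_{n+1}.
\end{equation}
Adding the two equations gives
\begin{equation}\label{sum}
(a_n^2-1)\bigl(1/\rho^+_{n-1}+1/\rho^-_{n-1}\bigr)=\sum_\pm\bigl(2-\rho_n^\pm-1/\rho_{n-1}^\pm\bigr).
\end{equation}
Thus $J\in\E(X)$ implies $a^2-1\in X$ and $b\in X$.

Let $Sz(\mu)$ be the image of $\mu$ under $e^{i\theta}\mapsto2\cos\theta$. Every spectral measure supported in $[-2,2]$ arises in this way from a unique $\mu$, and
$$Sz\bigl(w\,\tfrac{d\theta}{2\pi}\bigr)=\frac{w(\arccos(x/2))}{\pi\sqrt{4-x^2}}\,dx .$$
Every sequence in $(-1,1)$ is the Verblunsky sequence of some $\mu$. For $\nu=Sz(\mu)$ and $\alpha_{-1}=-1$, the Geronimus relations \cite[Section 13.1]{Si} state that
\begin{align*}
a_{n+1}^2&=(1-\alpha_{2n-1})(1-\alpha_{2n}^2)(1+\alpha_{2n+1}),\\
b_{n+1}&=(1-\alpha_{2n-1})\alpha_{2n}-(1+\alpha_{2n-1})\alpha_{2n-2}.
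\end{align*}

\begin{lemma}\label{ger}
Let $\nu=Sz(\mu)$. Then $\alpha\in X$ if and only if $P(2)$ and $P(-2)$ are both regular.
\end{lemma}

\begin{proof}
Induction using \eqref{ric} shows that the ratios for $P(\pm2)$ are
\begin{equation}\label{ratio}
\rho_n^\pm=(1-\alpha_{2n-1})(1\mp\alpha_{2n}).
\end{equation}
Conversely, $\alpha_{2n-1}=1-(\rho_n^++\rho_n^-)/2$ and $\alpha_{2n}=(\rho_n^--\rho_n^+)/(\rho_n^++\rho_n^-)$.
\end{proof}

The next proof uses the Riccati method of nonoscillation theory; compare \cite{Op}.

\begin{proposition}\label{tails}
For small $X$, the following are equivalent:
\begin{enumerate}
\item $TX\subseteq X$;
\item $J\in\E(X)$ always implies $\lambda,\kappa\in X$;
\item $\lambda,\kappa\in X$ always implies $J\in\E(X)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $c_n=a_n^2-1$ and $\rho^\pm_n=1+\xi_n$. Then \eqref{ric} becomes
$$\xi_n-\xi_{n-1}+c_n\pm b_{n+1}+\frac{\xi_{n-1}(\xi_{n-1}-c_n)}{1+\xi_{n-1}}=0 .$$
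If $J\in\E(X)$, the last term is summable. So both series $\sum(c_n\pm b_{n+1})$ converge, $\lambda$ and $\kappa$ exist, and for large $n$
\begin{equation}\label{int}
\xi_n=\sigma_n+\sum_{k\ge n}\frac{\xi_k(\xi_k-c_{k+1})}{1+\xi_k},\qquad\sigma_n:=-\kappa_n\mp\lambda_{n+1}.
\end{equation}
Conversely, a real $\xi\in X$ satisfying \eqref{int} for large $n$ gives a regular solution.

(1)$\Rightarrow$(2). The sum in \eqref{int} is $O((T\xi)_n+(Tc)_n)$, so $\sigma\in X$ for both signs.

(1)$\Rightarrow$(3). Here $\sigma,c\in X$, so $\tau_n=\sum_{k\ge n}(\sigma_k^2+c_{k+1}^2)$ lies in $X$. Being monotone, it is $o(1/n)$. By Lemma \ref{mono} there is an $N$ with $(T\tau)_n\le\tau_n/300$ and $|\sigma_n|+7\tau_n\le1/2$ for $n\ge N$. The real sequences $(\xi_n)_{n\ge N}$ with $|\xi_n-\sigma_n|\le7\tau_n$ form a compact convex subset of $\ell^2$. On this set the sum in \eqref{int} has modulus at most
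$$\sum_{k\ge n}(3\xi_k^2+c_{k+1}^2)\le6\tau_n+294(T\tau)_n\le7\tau_n .$$
So the right side of \eqref{int} maps the set to itself, continuously by dominated convergence. Schauder's theorem gives a fixed point, which lies in $X$ by (A1).

(2)$\Rightarrow$(1). Given $x\in X$ with $\sup|x_n|<1$, take $\alpha_{2n}=|x_n|$, $\alpha_{2n+1}=0$ and $\nu=Sz(\mu)$. Then $J\in\E(X)$ by Lemma \ref{ger}, and $\kappa_n=(Tx)_n$ for $n\ge1$.

(3)$\Rightarrow$(1). Given $x\in X$, take $a_n=1$ and $b_n=|x_n|-|x_{n-1}|$, so that $\lambda=|x|$ and $\kappa=0$. Then $J\in\E(X)$, and \eqref{int} at $E=2$ gives
$$\tau_n:=\sum_{k\ge n}\frac{\xi_k^2}{1+\xi_k}=\xi_n+|x_{n+1}|$$
for large $n$. So $\tau\in X$, and $\tau$ is eventually nonincreasing. Lemma \ref{mono} yields $(Tx)_{n+1}\le2(T\xi)_n+2(T\tau)_n\lesssim\tau_n$ for large $n$.
\end{proof}

\section{Connecting $\alpha$ and $w$}

We identify an analytic function on $\D$ with its sequence of Taylor coefficients. The symbol $\|\cdot\|_q$ denotes the norm in $L^q(d\theta/2\pi)$, and $\Pi_m$ is the projection onto polynomials of degree at most $m$.

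Let $\Phi_n$ be the monic orthogonal polynomials of $\mu$, let $\Phi_n^*(z)=z^n\Phi_n(1/z)$, and let $\Lambda_n=\prod_{k<n}(1-\alpha_k^2)$. Let $w$ be the density of the absolutely continuous part of $\mu$. We use the following facts from \cite[Chapters 1, 2 and 5]{Si}.
\begin{itemize}
\item $\Phi_{n+1}^*=\Phi_n^*-\alpha_nz\Phi_n$, and $\Phi_n^*$ has no zeros in $\overline\D$.
\item $\Lambda_n$ is the minimum of $\int|Q|^2d\mu$ over polynomials with $\deg Q\le n$ and $Q(0)=1$. The measures $\Lambda_n|\Phi_n^*|^{-2}\frac{d\theta}{2\pi}$ converge weakly to $\mu$.
\item (Szeg\H{o}) $\alpha\in\ell^2$ if and only if $\log w\in L^1$. In that case, with $h(z)=\sum_{k\ge1}\widehat{\log w}(k)z^k$, we have $w=\Lambda_\infty|e^h|^2$ a.e., and $\Phi_n^*\to e^{-h}$ locally uniformly in $\D$.
\item (Baxter) $\ell^1$ has the circle property.
\end{itemize}
Note that $\log w\in\alg(X)$ means $h\in X$.

\begin{proof}[Proof of Theorem \ref{circle}(1)]
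By Baxter's theorem we may assume that $\mu$ is absolutely continuous and $\alpha,h\in\ell^1$. Then $\hat w\in\ell^1(\Z)$. The recursion gives $\|\Phi_n^*\|_{\ell^1}\le\prod(1+|\alpha_k|)$, and hence $\sum\|\Phi_{n+1}^*-\Phi_n^*\|_{\ell^1}<\infty$. So $\Phi_n^*\to F:=e^{-h}$ in $\ell^1$, and $m_d=\sup_n|\widehat{\Phi_n^*}(d)|$ is summable.

From $F=1-\sum\alpha_nz\Phi_n$ we get
$$|\hat F(n+1)|\le\sum_{d\ge0}m_d|\alpha_{n+d}| .$$
In the other direction we use a standard identity (compare \cite[Section 2.4]{Si}):
$$\int\Phi_{n+1}\overline F\,d\mu=\Lambda_\infty\int\frac{\Phi_{n+1}}F\,\frac{d\theta}{2\pi}=-\Lambda_\infty\alpha_n .$$
Expand $\overline F$ and use the orthogonality of $\Phi_{n+1}$ to $1,\dots,z^n$. This gives
$$\Lambda_\infty|\alpha_n|\le\sum_{d\ge0}m'_d|\hat F(n+1+d)|,\qquad m_d'=\sum_{k\ge0}m_k|\hat w(k+d)|,$$
where $m'\in\ell^1$. By \eqref{shifts}, $\alpha\in X$ if and only if $F\in X$.

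It remains to compare $F$ and $h$, for which we use the spectral radius argument of \cite{Br}. Splitting a convolution at $n/2$ and using \eqref{shifts}, we find
$$\|fg\|_X\le C_X\bigl(\|f\|_{\ell^1}\|g\|_X+\|g\|_{\ell^1}\|f\|_X\bigr).$$
The inclusion $X\subseteq\ell^1$ is bounded by the closed graph theorem, so $X$ is a Banach algebra in an equivalent norm. In particular $h\in X$ implies $F\in X$. Since $\|f^{2n}\|_X\le2C_X\|f\|_{\ell^1}^n\|f^n\|_X$, the spectral radius of $f$ is at most $\|f\|_{\ell^1}$. Every character of $X$ is therefore $\ell^1$-continuous, and so is evaluation at a point of $\overline\D$. Thus the spectral radius is $\|f\|_\infty$.

If $F\in X$, choose $n$ with $\|F/\Phi_n^*-1\|_\infty<1$. The functions $1/\Phi_n^*$ and $\log\Phi_n^*$ have exponentially decaying coefficients, and the series for $\log(F/\Phi_n^*)$ converges in $X$. Hence $h\in X$.
\end{proof}

In the second part $\log w$ may be unbounded, and we argue block by block. Put $B_n=z\Phi_n/\Phi_n^*$ and $U_n=z^{-n-1}B_n$. Each $B_n$ is a finite Blaschke product vanishing at $0$, with $B_0=z$ and
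\begin{equation}\label{B}
B_{n+1}=z\,\frac{B_n-\alpha_n}{1-\alpha_nB_n},\qquad U_{n+1}-U_n=\alpha_nz^{-n-1}\frac{B_n^2-1}{1-\alpha_nB_n}.
\end{equation}
Since $\Phi_{n+1}^*=\Phi_n^*(1-\alpha_nB_n)$, for $\alpha\in\ell^2$ we have in $\D$
\begin{equation}\label{h}
h=-\sum_{n\ge0}\log(1-\alpha_nB_n).
\end{equation}

For $\phi\in H^\infty$ and $f\in H^2$ one has $\|\Pi_m(\phi f)\|_2\le\|\phi\|_\infty\|\Pi_mf\|_2$. Apply this to
$$B_{n+1}/z=-\alpha_n+\frac{1-\alpha_n^2}{1-\alpha_nB_n}\,B_n,$$
in which the second term vanishes at $0$. We get $\|\Pi_mB_{n+1}\|_2^2\le\alpha_n^2+(1+|\alpha_n|)^2\|\Pi_{m-1}B_n\|_2^2$. Iterate $m$ times, using $\Pi_0B_{n-m}=0$, and then take $\phi=B_n^{-1}\log(1-\alpha_nB_n)$. The result, for $1\le m\le n$, is
\begin{equation}\label{low}
\|\Pi_m\log(1-\alpha_nB_n)\|_2\le\frac{|\alpha_n|}{1-|\alpha_n|}\Bigl(\sum_{k=n-m}^{n-1}\alpha_k^2\Bigr)^{1/2}\prod_{k=n-m}^{n-1}(1+|\alpha_k|).
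\end{equation}

Now set
$$g_j=-\sum_{n\in D_j}\log(1-\alpha_nB_n),\qquad A_j=\sum_{n\in D_j}\alpha_nz^{n+1},\qquad V_j=U_{2^j-1}.$$
In the rest of this section constants may depend on $\alpha$.

\begin{lemma}\label{block}
Let $\alpha\in\bb$. As $j\to\infty$,
\begin{equation}\label{approx}
\|g_j-V_jA_j\|_2+\|\Pi_{2^{j-1}}g_j\|_2=o(1)[\alpha]_j,\qquad\|V_{j+1}-V_j\|_\infty\to0 .
\end{equation}
Moreover, there is a $c>0$ such that for all $i,j$
\begin{equation}\label{kernel}
[g_j]_i\lesssim K(i-j)[\alpha]_j,\qquad K(d):=\begin{cases}2^{d/2},&d\le0,\\ \exp(-c2^d),&d>0.\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
For $1\le m\le2^{j-1}$ and $n\in D_j$, the indices in \eqref{low} lie in $D_{j-1}\cup D_j$, so the product is bounded. By Cauchy--Schwarz,
$$\|\Pi_mg_j\|_2\lesssim m^{1/2}([\alpha]_{j-1}+[\alpha]_j)[\alpha]_j=o(1)(m2^{-j})^{1/2}[\alpha]_j .$$
This proves \eqref{kernel} for $i\le j-2$, and the bound on $\Pi_{2^{j-1}}g_j$.

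Next we continue $B_n$ beyond the circle. Fix $\delta>0$ with $(1+\delta)\sup|\alpha_n|<1$. If $|B|^2\le1+\delta$, then
$$\Bigl|\frac{B-\alpha_n}{1-\alpha_nB}\Bigr|^2-1=\frac{(1-\alpha_n^2)(|B|^2-1)}{|1-\alpha_nB|^2}\le e^{C|\alpha_n|}(|B|^2-1)_+ .$$
Let $R=\exp(c2^{-j})$ with $0<c\le1$, and let $M_n=\sup_{|z|\le R}|B_n|^2-1$. Then $M_0=R^2-1$. As long as $M_n\le\delta$, the function $B_{n+1}$ is analytic on $|z|\le R$ and $M_{n+1}\le R^2-1+R^2e^{C|\alpha_n|}M_n$. So if $n\le2^{j+1}$ and $M_0,\dots,M_{n-1}\le\delta$, then \eqref{slow} gives
$$M_n\le(R^2-1)R^{2n}\sum_{k=0}^n\exp\Bigl(C\sum_{i=k}^{n-1}|\alpha_i|\Bigr)\lesssim c2^{-j}\sum_{k=0}^n\Bigl(\frac{n+1}{k+1}\Bigr)^{1/2}\lesssim c,$$
with constants independent of $j$ and $c$. For a fixed small $c$, induction gives $M_n\le\delta$ for all $n\le2^{j+1}$.

On both circles $|z|=1$ and $|z|=R$ we now have $U_k=O(1)$ and $U_{k+1}-U_k=O(|\alpha_k|)$ for $k\in D_j$, by \eqref{B}. In particular $\|V_{j+1}-V_j\|_\infty\to0$. Expanding the logarithm and summing by parts,
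$$g_j-V_jA_j=\sum_{k\in D_j}(U_{k+1}-U_k)\sum_{n\in D_j,\ n>k}\alpha_nz^{n+1}+O([\alpha]_j^2).$$
On either circle the $L^2$ norm of the right side is $O([\alpha]_j\sum_{k\in D_j}|\alpha_k|)$. This finishes the proof of \eqref{approx}. It also shows that $g_j$ has $L^2$ norm $O([\alpha]_j)$ on $|z|=R$. Hence $R^{2^i-1}[g_j]_i\lesssim[\alpha]_j$, which gives \eqref{kernel} for $i\ge j-1$.
\end{proof}

\begin{lemma}\label{exp}
Suppose $2^{j/2}[f]_j\le\eps_j$, where $\eps_j\to0$. Then $e^{\pm f}\in H^4$, with norms bounded in terms of the sequence $(\eps_j)$ alone. If $f_t(z)=f(e^{-it}z)$, then $\|e^{f-f_t}-1\|_2=o(|t|^{1/2})$ as $t\to0$.
\end{lemma}

\begin{proof}
The $j$th block of $f$ has $L^2$ norm $[f]_j$ and supremum at most $2^{j/2}[f]_j$. So its $L^q$ norm is at most $2^{-j/q}\eps_j$ for $q\ge2$. Given $\eps>0$, removing finitely many blocks therefore leaves a function $\tilde f$ with $\|\tilde f\|_q\le\eps q$ for all $q\ge2$. Then
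$$\|e^{\pm\tilde f}\|_4\le1+\sum_{m\ge1}\|\tilde f\|_{4m}^m/m!\le\sum_{m\ge0}(4e\eps)^m,$$
and the first claim follows on taking $\eps=1/(8e)$.

Since $[f-f_t]_j\le2\min(1,2^j|t|)[f]_j$, the same block bound gives $\|f-f_t\|_q\le q|t|^{1/q}\eta(t)$ for all $q\ge2$, where
$$\eta(t)=C\sum_{2^j|t|\le1}(2^j|t|)^{1/2}\eps_j+C\sup_{2^j|t|>1}\eps_j\longrightarrow0\qquad(t\to0).$$
Expanding the exponential again, $\|e^{f-f_t}-1\|_2\le|t|^{1/2}\sum_{m\ge1}(2e\eta(t))^m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}(2)]
Let $Y$ be the Banach space of sequences $(\beta_j)$ with $\sum_j\beta_j\delta_{2^j-1}\in X$, the sum being taken pointwise, with the norm from $X$. As $X$ is of Besov type, $x\in X$ if and only if $[x]\in Y$. By (A2), the backward shifts are uniformly bounded on $Y$ and the forward shift is bounded. So the positive operator
$$(\mathcal K\beta)_j=\sum_iK(j-i)^{1/4}\beta_i$$
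is bounded on $Y$. It is also bounded on $\ell^\infty$.

Suppose $\alpha\in X$. By \eqref{h} and \eqref{kernel}, $[h]\lesssim\mathcal K[\alpha]$, so $h\in X$. By \eqref{kernel} again, the partial sums $\sum_{j<m}g_j=-\log\Phi^*_{2^m-1}$ satisfy the hypothesis of Lemma \ref{exp} with a sequence $(\eps_j)$ independent of $m$. Thus the densities $|\Phi^*_{2^m-1}|^{-2}$ are bounded in $L^2$, and the weak limit $\mu$ is absolutely continuous.

Conversely, let $\mu$ be absolutely continuous with $h\in X$. We first show that $\alpha\in\bb$. Let $F_N$ be the Fej\'er kernel and $Q=\int_{-\pi}^\pi F_N(t)e^{-h_t}\frac{dt}{2\pi}$. This is a polynomial of degree at most $N$ with $Q(0)=1$. Hence
$$1+(T\alpha)_N\le\Lambda_N/\Lambda_\infty\le\|Qe^h\|_2^2=1+\|Qe^h-1\|_2^2 .$$
By Lemma \ref{exp} and the bound $0\le F_N(t)\lesssim\min(N,N^{-1}t^{-2})$,
$$\|Qe^h-1\|_2\le\int_{-\pi}^\pi F_N(t)\|e^{h-h_t}-1\|_2\,\frac{dt}{2\pi}=o(N^{-1/2}).$$
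So $\alpha\in\bb$, Lemma \ref{block} applies, and $h=\sum g_i$ in $L^2$.

We pair this series with $\tilde g_j=g_j-\Pi_{2^{j-1}}g_j$, whose coefficients lie in the blocks $D_m$ with $m\ge j-1$. By \eqref{kernel},
$$|\langle h,\tilde g_j\rangle|\lesssim[\alpha]_j\beta_j,\qquad\beta_j:=\sum_{m\ge j-1}K(m-j)[h]_m,$$
and $\beta\in Y$. Similarly,
$$|\langle g_i,\tilde g_j\rangle|\lesssim[\alpha]_i[\alpha]_j\sum_{m\ge j-1}K(m-i)K(m-j)\lesssim K(j-i)^{1/2}[\alpha]_i[\alpha]_j .$$
Here we used $K(m-i)\le2^{(m-i)/2}$ for $i\ge j-1$, and $K(m-i)\le K(j-i)^{1/2}$ for $i\le j-2$.

The $A_j$ are mutually orthogonal and $|V_j|=1$ on the circle. So \eqref{approx} gives, as $j\to\infty$ with $i-j\neq0$ fixed,
$$\langle g_j,\tilde g_j\rangle=(1+o(1))[\alpha]_j^2,\qquad\langle g_i,\tilde g_j\rangle=o(1)[\alpha]_i[\alpha]_j .$$
Since $K(d)\to0$ as $|d|\to\infty$, these estimates show that for every $\delta>0$ and all large $j$,
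$$[\alpha]_j\le C\beta_j+\delta(\mathcal K[\alpha])_j .$$
After changing finitely many terms of $\beta$, this holds for all $j$. Choose $\delta$ so that $\delta\mathcal K$ has norm less than one on both $Y$ and $\ell^\infty$. As $[\alpha]$ is bounded, iteration gives $[\alpha]\le C\sum_{m\ge0}(\delta\mathcal K)^m\beta$. The right side lies in $Y$, so $\alpha\in X$.
\end{proof}

\section{Failure at the critical scale}

In this section $X=\ell^p(\omega)$ is as in Theorem \ref{circle}(3). Thus $1<p\le\infty$, $p\neq 2$, $\omega_n\to\infty$ and $\sum\omega_n^{-p'}=\infty$. A \emph{string} is a finite list $\alpha_0,\dots,\alpha_{N-1}$ in $[-1/2,1/2]$. Its function $h$ is obtained from \eqref{h} by setting the later coefficients equal to zero.

\begin{lemma}\label{hump}
Let $0<\delta<1/2$ and $M>0$. Every string has an extension with $\|h\|_X>M$ in which the added part has norm at most $\delta$ in both $X$ and $\ell^2$.
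\end{lemma}

\begin{proof}
Put $\eta=\delta/(2C_\omega)$. Let $L\equiv1\pmod4$ be a large prime, to be chosen in terms of $M$, $\eta$, $p$ and $C_\omega$ only. Define $\chi$ on $\Z/L\Z$ by $\chi(0)=1$ and by the Legendre symbol elsewhere. This function is even and takes the values $\pm1$. Let $\theta_j=2\pi j/L$.

\emph{Step 1: prescribing the phase at the points $\theta_j$.} On the circle, \eqref{B} gives $U_{n+1}=U_n\overline{(1-\alpha_nB_n)}/(1-\alpha_nB_n)$. So we can write $U_n(e^{i\theta_j})=e^{i\psi_{n,j}}$ with
$$\psi_{n+1,j}-\psi_{n,j}=2\alpha_n\sin\phi_{n,j}+O(\alpha_n^2),\qquad\phi_{n,j}=(n+1)\theta_j+\psi_{n,j}.$$
Let $N$ be the length of the given string. For $1\le j<L/2$ choose $\gamma_j\in[0,2\pi)$ with $e^{i(\psi_{N,j}+\gamma_j)}=\chi(j)$. For $N\le n<N'$ define, recursively in $n$,
$$\alpha_n=x_n\sum_{1\le m<L/2}\gamma_m\sin\phi_{n,m},\qquad x_n=\frac{\omega_n^{-p'}}S,\qquad S=\sum_{N\le k<N'}\omega_k^{-p'}.$$
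The $x_n$ are nonincreasing and have sum one. As $N'\to\infty$ we have $x_N\to0$, $\sum x_n^2\le x_N$ and $\|x\|_X=S^{-1/p'}\to0$. So for large $N'$ the new coefficients have norm at most $\delta/2$ in $X$ and in $\ell^2$. With constants depending only on $L$,
$$\psi_{N',j}-\psi_{N,j}=\sum_m\gamma_m\sum_nx_n\bigl(\cos(\phi_{n,j}-\phi_{n,m})-\cos(\phi_{n,j}+\phi_{n,m})\bigr)+O(x_N).$$
The first cosine with $m=j$ contributes $\gamma_j$. In every other term $\theta_j\pm\theta_m\notin2\pi\Z$, while the sequence $x_ne^{i(\psi_{n,j}\pm\psi_{n,m})}$ has supremum and total variation $O(x_N)$. Summation by parts shows that these terms are $O(x_N)$. Since $U_n(1)=1$ and $U_n(\bar z)=\overline{U_n(z)}$, we conclude that
$$U_{N'}(e^{i\theta_j})\to\chi(j)\quad\text{as }N'\to\infty,\quad\text{for all }j\in\Z/L\Z .$$

\emph{Step 2: a multiplier of large norm.} By Gauss's evaluation of quadratic sums,
$$u_k:=\frac1L\sum_{j\in\Z/L\Z}\chi(j)e^{-ik\theta_j}=\frac{1+\chi(k)\sqrt L}L\quad(k\ne0),\qquad u_0=\frac1L .$$
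So the norm of $u$ in $\ell^p(\Z/L\Z)$ is comparable to $L^{1/p-1/2}$. Because $\chi^2=1$, convolution with $u$ interchanges $\delta_0$ and $u$. Its norm on real $\ell^p(\Z/L\Z)$ is therefore at least $2c_0L^{|1/p-1/2|}$, with an absolute constant $c_0>0$.

We pass to $\Z$ as in de Leeuw's theorem \cite{dL}. The Fourier coefficients of $U=U_{N'}$ are summable, and by Step 1 their periodization modulo $L$ tends to $u$. Fix a large $N'$, and cut a nearly extremal $L$-periodic sequence off after many periods. This gives a real finitely supported $y=(y_k)_{k\ge0}$ and a finite set $I\subset\Z$ with
$$\|y\|_{\ell^p}=1,\qquad\|\hat U*y\|_{\ell^p(I)}\ge c_0L^{|1/p-1/2|}.$$

\emph{Step 3: a distant block.} Let $h_0$ belong to the string built so far. For large $n$, append zeros up to index $n-1$, followed by $\alpha_{n+k}=\eta y_k/\omega_n$. This block has norm at most $C_\omega\eta=\delta/2$ in $X$, and its $\ell^2$ norm tends to zero as $n\to\infty$. By \eqref{B} and \eqref{h}, uniformly on the circle,
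$$h=h_0+\frac\eta{\omega_n}z^{n+1}U\sum_ky_kz^k+O(\omega_n^{-2}).$$
The coefficients of $h_0$ decay exponentially and $\omega$ grows at most polynomially. Hence $\omega_n\hat h(n+1+k)\to\eta(\hat U*y)_k$ for $k\in I$, and
$$\liminf_{n\to\infty}\|h\|_X\ge C_\omega^{-1}\eta c_0L^{|1/p-1/2|}.$$
As $p\ne2$, the right side exceeds $M$ if $L$ was chosen large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{circle}(3)]
Apply Lemma \ref{hump} repeatedly, with $M=k$ and $\delta=\delta_k\le2^{-k-1}$ at stage $k$. After stage $k$, choose $m_k\ge1$ with $\|\Pi_{m_k}h\|_X>k$ and append $m_k$ zeros. By \eqref{low} and Cauchy--Schwarz, all later stages together change $\Pi_{m_k}h$ by at most $C_k\sum_{i>k}\delta_i^2$ in $X$, where $C_k$ depends only on $m_k$ and $X$. If the $\delta_i$ decrease fast enough, this is at most one for every $k$. The resulting sequence $\alpha$ lies in $X\cap\ell^2$, but $\|\Pi_{m_k}h\|_X\ge k-1$ for all $k$. So $h\notin X$.
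\end{proof}

\section{Christoffel transforms and eigenvalues}

In this section $X$ is small. The Fourier coefficients of $\log(2\mp2\cos\theta)$ are $-(\pm1)^n/n$ for $n\ge1$, and no nontrivial combination of these lies in $X$. So the exponents $l,r$ of a measure in $\V(X)$ are unique. We will also need the Wronskian identity: if $y$ solves \eqref{rec}, then
\begin{equation}\label{wr}
P_{n+1}(E)y_n-P_n(E)y_{n+1}=\pi_nW,\qquad\pi_n=a_1^2\cdots a_n^2,\quad W=(E-b_1)y_0-y_1 .
\end{equation}

\begin{lemma}\label{poincare}
Suppose $a^2-1\in X$, $b\in X$ and $E\in\R\setminus[-2,2]$. Every nonzero solution of \eqref{rec} satisfies $y_{n+1}/y_n=\zeta+X$, where $\zeta+\zeta^{-1}=E$.
\end{lemma}

\begin{proof}
The coefficients of \eqref{rec} converge, and the two roots of $\zeta+\zeta^{-1}=E$ have different moduli. By Poincar\'e's theorem \cite[Chapter 8]{El}, $t_n=y_{n+1}/y_n$ therefore converges to a root $\zeta$. For large $n$, the difference $d_n=t_n-\zeta$ obeys
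$$d_n=\frac{d_{n-1}}{\zeta t_{n-1}}+e_n,\qquad e_n=-b_{n+1}-\frac{a_n^2-1}{t_{n-1}},$$
and $e\in X$. Iterate towards smaller $n$ if $|\zeta|>1$. If $|\zeta|<1$, iterate towards infinity, using that $d$ is bounded. In both cases $|d_n|\lesssim\gamma^n+\sum_k\gamma^{|n-k|}|e_k|$ for some $\gamma<1$, so $d\in X$.
\end{proof}

We recall the classical Christoffel transform and the factorization behind it; see \cite[Chapter I]{Ch}. Suppose $\nu$ is supported in $(-\infty,E]$ or in $[E,\infty)$. Its transform at $E$ is the probability measure $d\tilde\nu=\mathrm{const}\cdot|x-E|\,d\nu$. We mark the associated objects with a tilde. No $P_n(E)$ vanishes, so we may put $t_n=P_{n+1}(E)/P_n(E)$, $u_0=0$ and $u_n=a_n^2/t_{n-1}$. Then
\begin{equation}\label{GL}
E-b_{n+1}=t_n+u_n\quad(n\ge0),\qquad a_n^2=u_nt_{n-1}\quad(n\ge1).
\end{equation}
Let $(\sL y)_n=y_{n+1}-t_ny_n$ and $(\sG y)_n=y_n-u_ny_{n-1}$. The recurrence for $J$ at energy $x$ is $\sG\sL y=(x-E)y$. Christoffel's formula says $\sL P(x)=(x-E)\tilde P(x)$, and so $\sG\tilde P(x)=P(x)$. Hence the recurrence for $\tilde J$ is $\sL\sG y=(x-E)y$, that is,
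\begin{equation}\label{LG}
E-\tilde b_{n+1}=t_n+u_{n+1}\quad(n\ge0),\qquad\tilde a_n^2=t_nu_n\quad(n\ge1).
\end{equation}
Thus, for large $n$, $\sL$ takes solutions for $J$ to solutions for $\tilde J$, and $\sG$ does the reverse. In addition, $q_n=u_1\cdots u_n$ is a solution for $\tilde J$ at $E$.

Let $e\in\{\pm1\}$. Writing $(\sL y)_n=y_n(y_{n+1}/y_n-t_n)$, and similarly for $\sG$, we see that
\begin{equation}\label{keep}
\begin{gathered}
\text{if $t=\zeta+X$ and $u=\zeta^{-1}+X$ with $\zeta\ne e$,}\\
\text{then $\sL$ and $\sG$ preserve regularity at the energy $2e$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{chr}
\begin{enumerate}
\item Let $|E|>2$. Then $J\in\E(X)$ if and only if $\tilde J\in\E(X)$. In that case $P(\pm2)$ is regular if and only if $\tilde P(\pm2)$ is.
\item Let $|E|=2$, $J\in\E(X)$, and let $P(E)$ be regular. Then $\tilde J\in\E(X)$, and $P(-E)$ is regular if and only if $\tilde P(-E)$ is.
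\item Let $|E|=2$. Let $\tilde J\in\E(X)$ be any Jacobi matrix with spectrum in $[-2,2]$ for which $\tilde P(E)$ is not regular. Then $\tilde\nu$ is the transform at $E$ of a measure $\nu$ on $[-2,2]$ satisfying the hypotheses of {\rm(2)}.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $J\in\E(X)$, apply Lemma \ref{poincare} to $P(E)$ and use \eqref{GL}. If $\tilde J\in\E(X)$, apply it to $q$ and use \eqref{LG}. Either way $t=\zeta+X$ and $u=\zeta^{-1}+X$ with $\zeta\ne\pm1$, and \eqref{keep} applies at both edges.

(2) Here $t$ and $u$ are of the form $E/2+X$. So $q$ is regular at $E$, and \eqref{keep} applies at $-E$.

(3) By reflection we may take $E=2$. Let $y$ be a regular solution for $\tilde J$ at $2$, positive for large $n$, and write $\tilde P_n=\tilde P_n(2)>0$. The constant $W$ in \eqref{wr}, taken for $\tilde J$, is nonzero because $\tilde P$ is not regular. For large $n$,
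$$\frac{\tilde P_{n+1}}{y_{n+1}}-\frac{\tilde P_n}{y_n}=\frac{W\tilde\pi_n}{y_ny_{n+1}} .$$
By \eqref{slow}, $\tilde\pi_n/(y_ny_{n+1})=n^{o(1)}$, which is not summable. Since $\tilde P_n/y_n$ is eventually positive, $W>0$. By \eqref{wr}, $y_n/\tilde P_n$ is then decreasing on all of $\N_0$, so every $y_n$ is positive.

Put $u_0=0$, $t_0=W/y_0$, and $u_n=y_n/y_{n-1}$, $t_n=\tilde a_n^2/u_n$ for $n\ge1$. Apart from $u_0$ these numbers are positive. They satisfy \eqref{LG}, and both sequences are of the form $1+X$. Define $J$ by \eqref{GL}. Induction gives $P_{n+1}(2)/P_n(2)=t_n$, so $P(2)$ is regular and positive. The $P_n(2)$ are the leading principal minors of $2-J$, so $J\le2$. By \eqref{LG}, the transform of $\nu$ at $2$ is $\tilde\nu$; in particular $\nu$ is supported in $[-2,2]$. Finally, \eqref{keep} provides a regular solution for $J$ at $-2$.
\end{proof}

\begin{proposition}\label{transfer}
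Let $X$ be small.
\begin{enumerate}
\item If the backward implication in \eqref{CP} holds, then $\nu\in\V(X)$ implies $J\in\E(X)$.
\item If the forward implication in \eqref{CP} holds, then $J\in\E(X)$ implies $\nu\in\V(X)$. Moreover, $r=-1$ exactly when $P(2)$ is regular, and $l=-1$ exactly when $P(-2)$ is regular.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose the spectrum outside $[-2,2]$ consists of finitely many points $E_j$. Transforming at these points, outermost first, turns $\nu$ into a multiple of $\prod_j|x-E_j|\,d\nu$, which is supported in $[-2,2]$. Each function $\log|2\cos\theta-E_j|$ is real analytic, so this affects neither membership in $\V(X)$ nor the exponents. By Lemma \ref{chr}(1) it affects neither membership in $\E(X)$ nor, in that class, the regularity of $P(\pm2)$.

(1) By the above we may assume there are no point masses. Then $\nu$ is a multiple of
\begin{equation}\label{four}
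(2+x)^{(l+1)/2}(2-x)^{(r+1)/2}\,Sz(\mu),
\end{equation}
where $w$ is a multiple of $v_0(2\cos\theta)$. By hypothesis $\alpha\in X$. Now apply Lemma \ref{ger}, followed by Lemma \ref{chr}(2) at most twice.

(2) Let $y$ be regular at $2$. By \eqref{wr}, $P_n(2)/y_n$ is eventually strictly monotone or a nonzero constant. So $P_n(2)$ changes sign finitely often. By Sturm oscillation theory \cite[Chapter 4]{Te}, the number of sign changes is the dimension of the spectral subspace of $J$ for $(2,\infty)$. The same argument works at $-2$, so by the first paragraph we may assume that $\nu$ is supported in $[-2,2]$.

Apply Lemma \ref{chr}(3) at each edge where $P$ is not regular. By Lemma \ref{chr}(2), this does not change the regularity of $P$ at the other edge. We find that $\nu$ is a multiple of \eqref{four}, with $l,r$ as in the statement, and that both sequences $P(\pm2)$ of $Sz(\mu)$ are regular. By Lemma \ref{ger}, $\alpha\in X$, and the hypothesis gives $\nu\in\V(X)$.
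\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{general} and \ref{substitute}}

One more lemma is needed. Its proof combines the inequalities $J\le2$ and $J\ge-2$, an idea from \cite{DHKS,DK}.

\begin{lemma}\label{bound}
If $X$ is admissible and the forward implication in \eqref{JP} holds, then $X\subseteq\bb$.
\end{lemma}

\begin{proof}
First let $x\in X$ be real with $x_n\to0$. Take $a_n=1$, $b_{2n+1}=x_n$ and $b_{2n+2}=-x_n$. Then $\kappa=0$, $\lambda_{2n}=0$ and $\lambda_{2n+1}=x_n$, so $\nu\in\V(X)$. For large $N$, the form inequalities $-2\le J\le2$ therefore hold on vectors supported in $[N,\infty)$. Otherwise, trial vectors with separated finite supports would give an infinite-dimensional spectral subspace outside $[-2,2]$. Testing on $\phi_n$ and on $(-1)^n\phi_n$, for real $\phi$ with finite support in $[N,\infty)$, we get
$$\Bigl|\sum b_n\phi_n^2\Bigr|\le\mathcal D(\phi):=\sum(\phi_{n+1}-\phi_n)^2 .$$
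Let $\chi$ equal $1$ on $[2N,6N]$, vanish off $(N,7N)$, and be linear in between. Let $\beta=b1_{[2N,6N]}$ and $\phi^\pm=\chi\pm\beta/4$. Then
$$\|\beta\|_{\ell^2}^2=\sum b_n\bigl((\phi_n^+)^2-(\phi_n^-)^2\bigr)\le2\mathcal D(\chi)+\tfrac18\mathcal D(\beta)\le\frac4N+\tfrac12\|\beta\|_{\ell^2}^2 .$$
Hence $\limsup N\sum_{n=N}^{2N}x_n^2\le8$. This holds for every real multiple of $x$, so the upper limit is zero and $x\in\bb$.

For general $x\in X$, it follows that $\min(|x_n|,(n+1)^{-1/4})$ lies in $\bb$. This sequence is then $o(n^{-1/2})$, so it equals $|x_n|$ for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
If (a), (b) and (c) hold, then by Propositions \ref{tails} and \ref{transfer} both sides of \eqref{JP} are equivalent to $J\in\E(X)$.

Conversely, let $X$ have the Jacobi property. Lemma \ref{bound} gives (a), so $X$ is small. Let $d\mu=w\frac{d\theta}{2\pi}$ with $\log w\in\alg(X)$. Let $\nu=Sz(\mu)$, and let $\tilde\nu$ be its transform at $E=\pm2$. Both measures lie in $\V(X)$, so $\lambda,\kappa,\tilde\lambda\in X$. By Szeg\H{o}'s theorem $\alpha_n\to0$, so $t_n,u_n\to E/2$ by \eqref{ratio}. By \eqref{GL} and \eqref{LG}, $\tilde b_{n+1}-b_{n+1}=u_n-u_{n+1}$. Summing,
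$$\tilde\lambda_n-\lambda_n=E/2-u_n .$$
Thus $u=E/2+X$. Since $t_{n-1}=a_n^2/u_n$, also $t=E/2+X$. So $P(2)$ and $P(-2)$ are regular, and $\alpha\in X$ by Lemma \ref{ger}. This proves the backward implication in \eqref{CP}.

By \eqref{JP} and Proposition \ref{transfer}(1), $\lambda,\kappa\in X$ now implies $J\in\E(X)$. So (b) holds by Proposition \ref{tails}.

Finally let $\alpha\in X$ and $\nu=Sz(\mu)$. Lemma \ref{ger} and Proposition \ref{tails} give $\lambda,\kappa\in X$, so $\nu\in\V(X)$. By Theorem \ref{circle}(2) for $\bb$, the measure $\mu$ is absolutely continuous and $\nu\in\V(\bb)$ with $l=r=-1$. The exponents in $\V(\bb)$ are unique, so $\log w\in\alg(X)$. This proves (c).

If $X\subseteq\bb$ is of Besov type, then (c) is Theorem \ref{circle}(2). For $x\in X$,
$$[Tx]_j\le2^{j/2}\sum_{i\ge j}[x]_i^2\lesssim\|x\|_\bb\sum_{i\ge j}2^{(j-i)/2}[x]_i .$$
The right side lies in the space $Y$ of Section 3, so (b) holds too.

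If $X\subseteq\ell^1$, then Theorem \ref{circle}(1) and Proposition \ref{transfer} show that $\nu\in\V(X)$ is equivalent to $J\in\E(X)$. By Proposition \ref{tails}, each implication in \eqref{JP} is then equivalent to (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X=\ell^p(\omega)$ and assume (2). If $p=2$, then $X\subseteq\ell^2_1\subseteq\bb$ is of Besov type, and Theorem \ref{general} applies. Otherwise $X\subseteq\ell^1$ by H\"older's inequality, and we must show $TX\subseteq X$. Since $1/\omega$ is monotone and in $\ell^{p'}$, we have $\omega_n\gtrsim n^{1/p'}$. For $p=\infty$, Lemma \ref{mono} gives $T(1/\omega)\lesssim1/\omega$, as required.

For $p<\infty$ put $\Omega_j=\omega_{2^j}$ and $z_j=\Omega_j\|x\|_{\ell^p(D_j)}$, so that $x\in X$ means $z\in\ell^p$. We have $\Omega_j\gtrsim2^{j\max(1/p,1/p')}$, and $\max(1/p,1/p')=1/p+(1-2/p)_+$. Hence
$$[x]_j^2\le2^{j(1-2/p)_+}\Omega_j^{-2}z_j^2\lesssim2^{-j/p}\Omega_j^{-1}z_j^2,$$
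and so
$$\Omega_i\|Tx\|_{\ell^p(D_i)}\le\Omega_i2^{i/p}\sum_{j\ge i}[x]_j^2\lesssim\sum_{j\ge i}2^{(i-j)/p}z_j^2 .$$
The right side lies in $\ell^p$. This proves (1).

Now assume (1). Then $X\subseteq\bb$, and the inclusion is bounded by the closed graph theorem. Testing it on $\delta_n$ and on $1_{[n,2n]}$ gives $\omega_n\gtrsim n^{1/2}$ and $\omega_n\gtrsim n^{1/p'}$. In particular $\omega$ is unbounded. As $X$ has the circle property, Theorem \ref{circle}(3) shows that $p=2$ or $1/\omega\in\ell^{p'}$.

It remains to prove $\omega_n\gtrsim n^{1/p}$ when $p<2$. If this fails, choose increasing $n_k$ with $n_k^{1/p}\ge8^k\omega_{n_k}$, and let $x=\sum_k2^{-k}\omega_{n_k}^{-1}\delta_{n_k}\in X$. On $[n_k/2,n_k]$ we have $Tx\ge4^{-k}\omega_{n_k}^{-2}$. So $\|Tx\|_X\gtrsim4^{-k}n_k^{1/p}/\omega_{n_k}\ge2^k$ for all $k$, contradicting (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{substitute}]
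Here $X\subseteq\ell^1$, so both parts of Proposition \ref{transfer} apply. With $p=1$ in the first case, we have $0\le s<2p-1$. Therefore $(n^{-2})\in X$, and by Hardy's inequalities the maps
\begin{equation}\label{hardy}
x\mapsto\Bigl(n^{-2}\sum_{k\le n}kx_k\Bigr)_n,\qquad x\mapsto\Bigl(\sum_{k>n}x_k/k\Bigr)_n
\end{equation}
preserve $X$. Note also that if $g_{n+1}/g_n=1+X$, then $g$ has a nonzero limit $g_\infty$ and $\Delta_n=g_n-g_{n-1}$ lies in $X$. We treat the edge $2$ and write $P_n=P_n(2)$. The other edge follows by reflection.

Assume (2). Then $J\in\E(X)$. If $r=-1$, then $P$ is regular, which is the claim. If $r=1$, then $P$ is not regular. Take a regular $y$ and put $G_n=P_n/y_n$. By \eqref{wr},
$$g_n:=G_{n+1}-G_n=\frac{W\pi_n}{y_ny_{n+1}},\qquad W\ne0 .$$
So $g_{n+1}/g_n=1+X$ and $G_n\sim ng_\infty$. Moreover $ng_n-G_n=C+\sum_{k\le n}k\Delta_k$ for large $n$. By \eqref{hardy},
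$$\frac{G_{n+1}}{G_n}-1-\frac1n=\frac{ng_n-G_n}{nG_n}$$
lies in $X$. Multiplying by $y_{n+1}/y_n=1+X$ gives (1).

Assume (1). The ratios of $P(\pm2)$ satisfy $\rho_n^\pm+1/\rho_{n-1}^\pm=2+X$, so $a^2=1+X$ by \eqref{sum}. If $r=-1$, then $P$ is regular. If $r=1$, it is not, because $(1/n)\notin X$, and we construct a regular solution. For large $n$, both $m_n=P_n/n$ and $g_n=\pi_n/(m_nm_{n+1})$ have successive ratios of the form $1+X$. Reduction of order gives the solution
$$y_n=P_n\sum_{k\ge n}\frac{\pi_k}{P_kP_{k+1}}=m_nH_n,\qquad H_n=n\sum_{k\ge n}\frac{g_k}{k(k+1)}=g_n+n\sum_{k>n}\frac{\Delta_k}k .$$
We have $H_n\to g_\infty\ne0$, and $H_{n+1}-H_n=\sum_{k>n}\Delta_k/k$ lies in $X$ by \eqref{hardy}. So $y$ is regular. Hence $J\in\E(X)$, and Proposition \ref{transfer}(2) gives $\nu\in\V(X)$ with the stated exponents.
\end{proof}

\end{document}
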